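\documentclass[12pt,a4paper]{article}

\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\Sym}[1]{\operatorname{Sym}(#1)}\newcommand{\dom}[1]{\operatorname{dom}(#1)}
\newcommand{\set}[2]{\{#1 : #2\}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\pow}[1]{\mathcal{P}(#1)}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\UU}{\mathcal{U}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{Cofinalities of Symmetric Groups of Singular Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The cofinality of the symmetric group $\Sym{\kappa}$ is the least length of a chain of proper subgroups whose union is $\Sym{\kappa}$. It is always at least $\kappa^+$. Sharp and Thomas showed that it can be made arbitrarily large when $\kappa$ is regular, and asked whether it can exceed $\kappa^+$ when $\kappa$ is singular. We show that it can. Relative to large cardinals, it is consistent that $\aleph_\omega$ is a strong limit and $\Sym{\aleph_\omega}$ has cofinality $\aleph_{\omega+2}$. We also obtain singular cardinals $\kappa$ of any prescribed cofinality for which the cofinality of $\Sym{\kappa}$ is any prescribed regular cardinal above $\kappa$.
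\end{abstract}

\section{Introduction}

An algebra $S$ which is not finitely generated is the union of a chain of proper subalgebras. The least length of such a chain is called the \emph{cofinality} of $S$ and is denoted by $c(S)$. It is a regular cardinal, and it measures how far $S$ is from being finitely generated.

The most studied case is that of the symmetric group $\Sym{\kappa}$ on an infinite cardinal $\kappa$. Macpherson and Neumann \cite{MN} proved that $c(\Sym{\kappa})>\kappa$. Since $\Sym{\kappa}$ has $2^\kappa$ elements, it follows that
\begin{equation}\label{eq:bounds}
\kappa^+\leq c(\Sym{\kappa})\leq \cf(2^\kappa).
\end{equation}
The Generalised Continuum Hypothesis (GCH) therefore gives $c(\Sym{\kappa})=\kappa^+$ for every $\kappa$. Without GCH, a good deal is known when $\kappa$ is regular. Sharp and Thomas \cite{ST94} showed that $c(\Sym{\omega})$ and $2^{\omega}$ can be any two regular cardinals allowed by \eqref{eq:bounds}; for further results on $\Sym{\omega}$ see \cite{BL, ShT}. In \cite{ST95} they proved the corresponding theorem for every uncountable regular $\kappa$. Friedman and Zdomskyy \cite{FZ} obtained $c(\Sym{\kappa})=\kappa^{++}$ for a measurable $\kappa$ from a $(\kappa+2)$-strong cardinal.

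The method of \cite{ST95} rests on a uniformisation principle and does not extend to singular cardinals. Sharp and Thomas asked there whether it is consistent that $c(\Sym{\kappa})>\kappa^+$ for a singular cardinal $\kappa$. As far as we are aware, the question has remained open for every singular $\kappa$.

Our approach comes from the study of maximal subsemigroups. Hampenberg and P\'eresse \cite[Theorem 2.7]{HP} work in the symmetric inverse monoid $I_X$ of all partial bijections of a set $X$. They show that if $G$ induces every permutation of a subset $Y$ with $|Y|=|X\setminus Y|=|X|$, then $fGg=I_X$ for a suitable total $f$ and surjective $g$. Thus $G$ has finite relative rank, and this drives their classification. Finite relative rank is also an obstruction to belonging to a chain of proper subgroups with union $\Sym{X}$. We replace each member of such a chain by the inverse monoid of its restrictions and use a sandwich of the same kind. In our sandwich the middle factor is fixed, while the outer factors vary and are described by sequences of length $\cf(\kappa)$. These sequences are short enough to be analysed in Prikry-type forcing extensions.

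In this paper we answer the question of Sharp and Thomas positively. It is consistent, relative to a $(\kappa+2)$-strong cardinal, that $c(\Sym{\aleph_\omega})=\aleph_{\omega+2}$ (Theorem \ref{thm:aleph}). A supercompact cardinal $\kappa$ can be turned into a singular cardinal of any given cofinality in such a way that $c(\Sym{\kappa})$ is any given regular cardinal above $\kappa$ (Theorem \ref{thm:general} and Corollary \ref{cor:values}). The same values are taken by the cofinalities of the symmetric inverse monoid and the full transformation semigroup (Corollary \ref{cor:semigroups}). Both theorems are deduced from a result of ZFC about chains of subgroups (Theorem \ref{thm:sequences}) and a transfer principle for forcing extensions (Theorem \ref{thm:transfer}). The forcing notions themselves are classical.

In all of our models $\kappa$ is a strong limit. For such $\kappa$ large cardinals cannot be avoided: by \eqref{eq:bounds}, the inequality $c(\Sym{\kappa})>\kappa^+$ contradicts the Singular Cardinal Hypothesis, whose failure has large cardinal strength \cite{Gitik91}. We do not treat singular cardinals which are not strong limits.

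\section{Preliminaries}

This section fixes notation and contains the two general theorems on which the main results depend.

\subsection{Sets and measures}

We work in ZFC and refer to \cite{Jech} for standard facts about forcing and large cardinals. A \emph{moiety} of an infinite set $X$ is a subset which has the same cardinality as its complement. We write $H(\kappa)$ for the set of all sets whose transitive closure has cardinality less than $\kappa$. If $\kappa$ is a strong limit cardinal, then $|H(\kappa)|=\kappa$.

If $U$ is a normal measure on $\kappa$, then $j_U\colon V\to M_U$ denotes the ultrapower embedding, with $M_U$ transitive. Every $A\subseteq\kappa$ belongs to $M_U$, where it is represented by the function $\nu\mapsto A\cap\nu$. In particular, $M_U$ computes $\kappa^+$ correctly.

\begin{lemma}\label{lem:represent}
Let $\UU$ be a non-empty set of fewer than $\kappa$ normal measures on $\kappa$, and let $\Phi\colon\pow{\kappa}^2\to\pow{\kappa}$ belong to $M_U$ for every $U\in\UU$. Then there are functions $\varphi_\nu\colon\pow{\nu}^2\to\pow{\nu}$, for $\nu<\kappa$, such that
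\[
\set{\nu<\kappa}{\varphi_\nu(A\cap\nu,B\cap\nu)=\Phi(A,B)\cap\nu}\in\bigcap\UU
\]
for all $A,B\subseteq\kappa$.
\end{lemma}

\begin{proof}
For $U\in\UU$, let $\nu\mapsto\varphi^U_\nu$ represent $\Phi$ in $M_U$. By \L o\'s's Theorem we may assume that each $\varphi^U_\nu$ maps $\pow{\nu}^2$ to $\pow{\nu}$, and for all $A,B\subseteq\kappa$ we have $\varphi^U_\nu(A\cap\nu,B\cap\nu)=\Phi(A,B)\cap\nu$ for $U$-almost all $\nu$. Since $|\UU|<\kappa$ and the measures are $\kappa$-complete, there are pairwise disjoint sets $Z_U\in U$. Put $\varphi_\nu=\varphi^U_\nu$ for $\nu\in Z_U$, and choose the remaining $\varphi_\nu$ arbitrarily.
\end{proof}

\subsection{Partial bijections and relative rank}

Permutations and partial bijections act on the right and are composed from left to right. For a subgroup $G$ of $\Sym{X}$, let
\[
G^{\downarrow}=\set{g|_A}{g\in G \text{ and } A\subseteq X}.
\]
This is an inverse submonoid of $I_X$, that is, it contains the identity and is closed under composition and inversion.

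A subset of an algebra has \emph{finite relative rank} if it generates the algebra together with finitely many further elements. We need the following criterion; see also \cite{Bergman}.

\begin{lemma}[{\cite[Lemma 2.4]{MN}}]\label{lem:moiety}
Let $X$ be an infinite set and $G$ a subgroup of $\Sym{X}$. If $\Sym{\Sigma}\subseteq G^{\downarrow}$ for some moiety $\Sigma$ of $X$, then $\Sym{X}$ is generated by $G$ and one further element.
\end{lemma}

\subsection{Exhaustions}

Let $\theta$ be an infinite regular cardinal. An \emph{exhaustion} of a set $Z$ of length $\theta$ is a sequence $(Z_\alpha)_{\alpha<\theta}$ of proper subsets of $Z$ with union $Z$, such that $Z_\alpha\subseteq Z_\beta$ whenever $\alpha\leq\beta$. Every subset of $Z$ of cardinality less than $\theta$ is then contained in some $Z_\alpha$. An operation on $Z$ \emph{eventually preserves} the exhaustion if $Z_\alpha$ is closed under it for all sufficiently large $\alpha$.

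Thus $c(\Sym{X})$ is the least length of an exhaustion of $\Sym{X}$ by subgroups. No member of such an exhaustion has finite relative rank.

\subsection{From permutations to sequences}

Let $\kappa$ be a singular strong limit cardinal, let $\delta=\cf(\kappa)$, and let $R=H(\kappa)$. We consider two kinds of operation on the set $R^\delta$ of sequences $t\colon\delta\to R$. A function $F\colon\delta\times R\times R\to R$ induces the \emph{coordinatewise operation} given by
\[
F[t,t'](i)=F(i,t(i),t'(i)).
\]
A function $m\colon\delta\to\delta$ induces the \emph{reindexing} given by $t^m(i)=t(m(i))$. There are only $2^\delta<\kappa$ reindexings.

\begin{theorem}\label{thm:sequences}
Let $\kappa$ be a singular strong limit cardinal, $\delta=\cf(\kappa)$, $R=H(\kappa)$, and $\theta=c(\Sym{\kappa})$. Then $R^\delta$ has an exhaustion of length $\theta$ which is eventually preserved by every coordinatewise operation and by every reindexing.
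\end{theorem}

\begin{proof}
Let $X$ be the disjoint union of the sets $Y_k=\delta\times R^k$ for $k=1,2,3,4$. Then $|X|=\kappa$, so $\Sym{X}$ has an exhaustion $(G_\alpha)_{\alpha<\theta}$ by subgroups. Put $S_\alpha=G_\alpha^{\downarrow}$.

By a \emph{move} we mean a bijection from a subset of some $Y_k$ to a subset of some $Y_l$. The complements in $X$ of its domain and image both have cardinality $\kappa$. Hence every move extends to a permutation of $X$, and so lies in $S_\alpha$ for all sufficiently large $\alpha$.

For $t\in R^\delta$ and $k=1,2,3$, define a move $s_{k,t}\colon Y_k\to Y_{k+1}$ by
\[
s_{k,t}\colon(i,\bar y)\mapsto(i,t(i),\bar y),
\]
and write $s_t$ for $s_{1,t}$. Fix bijections $\gamma_k\colon R^k\to R$. Then $s_{k,t}=a_ks_ta_k'$, where
\[
a_k\colon(i,\bar y)\mapsto(i,\bar y\gamma_k)\quad\text{and}\quad a_k'\colon(i,x,y)\mapsto(i,x,y\gamma_k^{-1})
\]
are moves which do not depend on $t$. After discarding an initial segment of the exhaustion, we may assume that $S_0$ contains every $a_k$ and $a_k'$. Define
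\[
P_\alpha=\set{t\in R^\delta}{s_t\in S_\alpha}.
\]
These sets increase with $\alpha$, their union is $R^\delta$, and $s_{k,t}\in S_\alpha$ whenever $t\in P_\alpha$. There are three things to verify.

\medskip\noindent
\textbf{(i) Coordinatewise operations.} Given $F\colon\delta\times R\times R\to R$, let $w\colon Y_3\to Y_4$ be the move
\[
w\colon(i,x,x',y)\mapsto(i,x,x',F(i,x,x'),y).
\]
We claim that, for all $t,t'\in R^\delta$,
\begin{equation}\label{eq:uncompute}
s_{F[t,t']}=s_{1,t'}\,s_{2,t}\,w\,s_{3,t}^{-1}\,s_{2,t'}^{-1}.
\end{equation}
Indeed, the first three factors take $(i,y)$ to $(i,t(i),t'(i),F[t,t'](i),y)$, and the last two delete the entries $t(i)$ and $t'(i)$. (This is Bennett's device \cite{Bennett} for making a computation reversible.) By \eqref{eq:uncompute}, the set $P_\alpha$ is closed under the operation induced by $F$ as soon as $w\in S_\alpha$.

\medskip\noindent
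\textbf{(ii) Reindexings.} Given $m\colon\delta\to\delta$, consider the moves
\[
d\colon(i,y)\mapsto(m(i),i,y)\quad\text{and}\quad d'\colon(m(i),x,i,y)\mapsto(i,x,y),
\]
where $i<\delta$ and $x,y\in R$. Then $s_{t^m}=d\,s_{2,t}\,d'$ for every $t$. So $P_\alpha$ is closed under $t\mapsto t^m$ as soon as $d,d'\in S_\alpha$.

\medskip\noindent
\textbf{(iii) Every $P_\alpha$ is a proper subset of $R^\delta$.} Let $u$ be the move
\[
u\colon(i,x,y)\mapsto(i,x,(y)x),
\]
defined on those $(i,x,y)\in Y_2$ for which $x$ is an injective function and $y\in\dom{x}$. If every term of $t\in R^\delta$ is an injective function, then the sandwich $b_t=s_t\,u\,s_t^{-1}$ is the partial bijection
\[
b_t\colon(i,y)\mapsto(i,(y)t(i))\qquad(i<\delta,\ y\in\dom{t(i)}).
\]

Fix an increasing sequence of infinite cardinals $(\mu_i)_{i<\delta}$ cofinal in $\kappa$. For $z<\kappa$, let $h(z)$ be the least $i$ such that $z<\mu_i$. The set
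\[
\Sigma=\set{(h(z),z)}{z<\kappa}\subseteq Y_1
\]
is a moiety of $X$. Let $v$ be the move between subsets of $Y_1$ given by
\[
v\colon(h(z),\langle z,l\rangle)\mapsto(l,z)\qquad(z<\kappa,\ l<\delta),
\]
where the ordered pair $\langle z,l\rangle$ is regarded as a single element of $R$.

Suppose that $P_\alpha=R^\delta$, and choose $\beta\geq\alpha$ with $u,v\in S_\beta$. Then $S_\beta$ contains every $b_t$. Let $\pi\in\Sym{\kappa}$ and put $\ell(z)=\max(h(z),h(z\pi))$. For $i<\delta$, define injective functions
\begin{align*}
t_1(i)&\colon z\mapsto\langle z,\ell(z)\rangle &&\text{for those $z$ with }h(z)=i,\\
t_2(i)&\colon z\mapsto z\pi &&\text{for those $z$ with }\ell(z)=i,\\
t_3(i)&\colon \langle z\pi,\ell(z)\rangle\mapsto z\pi &&\text{for those $z$ with }h(z\pi)=i.
\end{align*}
These functions involve only ordinals below $\max(\mu_i,\delta)$, so they belong to $R$. The five factors of $b_{t_1}\,v\,b_{t_2}\,v^{-1}\,b_{t_3}\in S_\beta$ act in turn as follows:
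\begin{align*}
(h(z),z)&\mapsto(h(z),\langle z,\ell(z)\rangle)\mapsto(\ell(z),z)\mapsto(\ell(z),z\pi)\\
&\mapsto(h(z\pi),\langle z\pi,\ell(z)\rangle)\mapsto(h(z\pi),z\pi).
\end{align*}
As $\pi$ was arbitrary, $\Sym{\Sigma}\subseteq S_\beta$. By Lemma \ref{lem:moiety}, the group $G_\beta$ has finite relative rank in $\Sym{X}$, which is impossible.
\end{proof}

\subsection{From sequences to the ground model}

Let $\kappa$ be inaccessible. We call a forcing notion $\PP$ \emph{$\kappa$-local} if $|\PP|\leq2^\kappa$ and there are partial functions $r_\nu$ from $\PP$ to $V_\kappa$, for $\nu<\kappa$, with the following two properties.
\begin{enumerate}[~(L1)]
\item Every $p\in\PP$ belongs to $\dom{r_\nu}$ for all sufficiently large $\nu<\kappa$.
\item If $p,p',q\in\dom{r_\nu}$, $r_\nu(p)=r_\nu(p')$, and $p$ is compatible with $q$, then $p'$ is compatible with $q$.
\end{enumerate}
In the applications, $r_\nu(p)$ will be the part of $p$ which lies below $\nu$.

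\begin{lemma}\label{lem:cc}
A $\kappa$-local forcing satisfies the $\kappa^+$-chain condition. It preserves all cardinals and cofinalities greater than $\kappa$, and it does not change the value of $2^\kappa$.
\end{lemma}

\begin{proof}
Since $|V_\kappa|=\kappa$, among any $\kappa^+$ conditions there are distinct $p$ and $p'$ with $r_\nu(p)=r_\nu(p')$ for some $\nu$. They are compatible by (L2) with $q=p$. This proves the chain condition and hence the preservation of cardinals and cofinalities. There are at most $(2^\kappa)^\kappa=2^\kappa$ nice names for subsets of $\kappa$.
\end{proof}

\begin{theorem}\label{thm:transfer}
Let $\UU$ be a non-empty set of fewer than $\kappa$ normal measures on $\kappa$, let $\PP$ be $\kappa$-local, and let $\Gamma\subseteq\PP$ be generic over $V$. Suppose that the following hold in $V[\Gamma]$.
\begin{enumerate}[~\normalfont(i)]
\item $\kappa$ is a strong limit cardinal of cofinality $\delta<\kappa$.
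\item There is an increasing sequence $(\kappa_i)_{i<\delta}$, cofinal in $\kappa$, such that every set in $\bigcap\UU$ contains $\kappa_i$ for all sufficiently large $i$.
\end{enumerate}
Then, in $V[\Gamma]$, the set $\pow{\kappa}^V$ has an exhaustion of length $c(\Sym{\kappa})$ which is eventually preserved by every binary operation on $\pow{\kappa}^V$ that belongs to $M_U$ for all $U\in\UU$.
\end{theorem}

\begin{proof}
We work in $V[\Gamma]$. Let $\theta=c(\Sym{\kappa})$ and $R=H(\kappa)$, and let $(P_\alpha)_{\alpha<\theta}$ be the exhaustion of $R^\delta$ given by Theorem \ref{thm:sequences}. For $A\in\pow{\kappa}^V$, define $\widehat A\in R^\delta$ by $\widehat A(i)=A\cap\kappa_i$. Let $Q_\alpha$ be the set of all $A\in\pow{\kappa}^V$ such that $\widehat A$ agrees with some element of $P_\alpha$ on a final segment of $\delta$. The sets $Q_\alpha$ increase with $\alpha$ and their union is $\pow{\kappa}^V$.

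Let $\Phi$ be a binary operation as in the statement, and apply Lemma \ref{lem:represent} in $V$ to obtain $(\varphi_\nu)_{\nu<\kappa}$. Put $F(i,x,y)=\varphi_{\kappa_i}(x,y)$ when this is defined, and $F(i,x,y)=0$ otherwise. By (ii), the sequences $F[\widehat A,\widehat B]$ and $\widehat{\Phi(A,B)}$ agree on a final segment, for all $A,B\in\pow{\kappa}^V$. So $Q_\alpha$ is closed under $\Phi$ whenever $P_\alpha$ is closed under the operation induced by $F$.

It remains to show that every $Q_\alpha$ is a proper subset of $\pow{\kappa}^V$. Fix a bijection $b\colon\kappa\to V_\kappa$ in $V$, and a bijection $e\colon\kappa\to R$ in $V[\Gamma]$. For $k<\delta$, let
\[
\Gamma_k=\set{r_{\kappa_k}(p)}{p\in\Gamma\cap\dom{r_{\kappa_k}}}.
\]
Define $D\colon\delta\times R\times R\to R$ as follows. If $k<\delta$, $x\subseteq\kappa$, and there is $\xi<\kappa$ such that
\begin{equation}\label{eq:decode}
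(i,\xi,\kappa_k,y)\in\set{b(\eta)}{\eta\in x}\quad\text{for some }y\in\Gamma_k,
\end{equation}
then $D(i,k,x)=e(\xi)$ for the least such $\xi$. In all other cases $D(i,k,x)=0$.

Suppose that $Q_\alpha=\pow{\kappa}^V$. Since $2^\delta<\kappa<\theta$, there is $\beta\geq\alpha$ such that $P_\beta$ contains every function from $\delta$ to $\delta$, and is closed under all reindexings and under the operation induced by $D$. We will reach a contradiction by showing that $P_\beta=R^\delta$.

Let $t\in R^\delta$. Write $t(i)=e(\xi_i)$, and let $\dot\tau$ be a name for the sequence $(\xi_i)_{i<\delta}$. In $V$, define
\[
E=\set{(i,\xi,\nu,r_\nu(q))}{i<\delta,\ \xi,\nu<\kappa,\ q\in\dom{r_\nu},\ q\Vdash\dot\tau(\check\imath)=\check\xi}.
\]
This is a subset of $V_\kappa$, and $B=\set{\eta<\kappa}{b(\eta)\in E}$ belongs to $\pow{\kappa}^V=Q_\alpha$. Choose $t_*\in P_\alpha$ which agrees with $\widehat B$ on a final segment of $\delta$.

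For each $i<\delta$, choose $p_i\in\Gamma$ forcing $\dot\tau(\check\imath)=\check\xi_i$. By (L1) there is $k(i)<\delta$ such that $p_i\in\dom{r_{\nu_i}}$, where $\nu_i=\kappa_{k(i)}$. Then $(i,\xi_i,\nu_i,r_{\nu_i}(p_i))=b(\eta_i)$ for some $\eta_i\in B$. Choose $m(i)<\delta$ so large that
\[
\eta_i<\kappa_{m(i)}\quad\text{and}\quad t_*(m(i))=B\cap\kappa_{m(i)}.
\]
Consider \eqref{eq:decode} with $k=k(i)$ and $x=t_*(m(i))$. It holds for $\xi=\xi_i$. Suppose that it holds for some $\xi$, with witness $y$. Since $x\subseteq B$, there is a condition $q$ forcing $\dot\tau(\check\imath)=\check\xi$ with $r_{\nu_i}(q)=y$. Since $y\in\Gamma_{k(i)}$, there is also $q'\in\Gamma$ with $r_{\nu_i}(q')=y$. Now $q'$ is compatible with $p_i$, so by (L2) the same is true of $q$. Hence $\xi=\xi_i$.

It follows that $D(i,k(i),t_*(m(i)))=e(\xi_i)=t(i)$ for every $i<\delta$. In other words, $t=D[k,t_*^m]$, where $k$ denotes the sequence $(k(i))_{i<\delta}$. Thus $t\in P_\beta$.
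\end{proof}

\section{The cardinal \texorpdfstring{$\aleph_\omega$}{aleph omega}}

In this section we answer the question of Sharp and Thomas for the least singular cardinal. Recall that $\kappa$ is \emph{$(\kappa+2)$-strong} if it is the critical point of an elementary embedding of $V$ into a transitive class which contains $V_{\kappa+2}$.

\begin{theorem}\label{thm:aleph}
If it is consistent that some cardinal $\kappa$ is $(\kappa+2)$-strong, then it is consistent that $\aleph_\omega$ is a strong limit cardinal and
\[
c(\Sym{\aleph_\omega})=2^{\aleph_\omega}=\aleph_{\omega+2}.
\]
\end{theorem}

The model is Woodin's model for the failure of the Singular Cardinal Hypothesis at $\aleph_\omega$, which we now recall. Let $U$ be a normal measure on $\kappa$. A \emph{guiding generic} for $U$ is a filter $K\in V$ which is generic over $M_U$ for the L\'evy collapse $\Col(\kappa^{+3},{<}j_U(\kappa))$, computed in $M_U$. Given $K$, the conditions of $\PP(U,K)$ are the sequences
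\[
p=(c_0,\nu_1,c_1,\dots,\nu_l,c_l,H)
\]
with the following properties.
\begin{itemize}
\item $\nu_1<\dots<\nu_l$ are inaccessible cardinals below $\kappa$.
\item $c_i\in\Col(\nu_i^{+3},{<}\nu_{i+1})$ for $i\leq l$, where $\nu_0=\omega$ and $\nu_{l+1}=\kappa$.
\item $H$ is a function whose domain is a set in $U$ consisting of inaccessible cardinals greater than $\nu_l$ and the rank of $c_l$. Each $H(\nu)$ lies in $\Col(\nu^{+3},{<}\kappa)$, and $H$ represents an element of $K$.
\end{itemize}
We call $(c_0,\nu_1,\dots,\nu_l,c_l)$ the \emph{stem} of $p$ and $l$ its \emph{length}. A condition $p'$ extends $p$ if
\begin{itemize}
\item $l'\geq l$, and $\nu_i'=\nu_i$ and $c_i'\supseteq c_i$ whenever these terms occur in the stem of $p$;
\item $\nu_i'\in\dom{H}$ and $c_i'\supseteq H(\nu_i')$ for $l<i\leq l'$;
\item $\dom{H'}\subseteq\dom{H}$, and $H'(\nu)\supseteq H(\nu)$ for all $\nu\in\dom{H'}$.
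\end{itemize}
Published accounts differ slightly in the choice of L\'evy collapses. That choice plays no part in our argument.

\begin{theorem}[Woodin; see \cite{Gitik89, Cummings92}]\label{thm:woodin}
If it is consistent that some cardinal $\kappa$ is $(\kappa+2)$-strong, then it is consistent that there is a normal measure $U$ on a cardinal $\kappa$ such that $2^\kappa=\kappa^{++}$ holds both in $V$ and in $M_U$, and $U$ has a guiding generic $K$. In this situation $\PP(U,K)$ forces that $\kappa=\aleph_\omega$ and that $\kappa$ is a strong limit.
\end{theorem}

\begin{lemma}\label{lem:woodin_local}
The forcing $\PP(U,K)$ is $\kappa$-local, and so is Prikry forcing with respect to any normal measure on $\kappa$.
\end{lemma}

\begin{proof}
Clearly $|\PP(U,K)|\leq2^\kappa$. For $\nu>\nu_l$, let $r_\nu(p)$ consist of the stem of $p$ together with the restriction of $H$ to $\nu$. Then $r_\nu(p)\in V_\kappa$ and (L1) holds.

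For (L2), let $p,p',q\in\dom{r_\nu}$ satisfy $r_\nu(p)=r_\nu(p')$, and let $q_*$ extend both $p$ and $q$. Let $l$ be the larger of the lengths of $p$ and $q$, and let $\sigma$ be the stem of $q_*$ cut off after its term $c_l$. Each cardinal $\nu_i$ occurring in $\sigma$ occurs in the stem of $p$ or of $q$, and so is less than $\nu$. Since $U$ and $K$ are filters, the last components of $p'$ and $q$ have a common strengthening $H_*$ such that $(\sigma,H_*)$ is a condition. This condition extends $q$. It also extends $p'$, because $p$ and $p'$ have the same stem and their last components agree below $\nu$.

For Prikry forcing, delete the collapsing conditions throughout.
\end{proof}

The last step in the following proof is the usual construction of a J\'onsson algebra on a successor cardinal \cite{EH}, carried out inside $M_U$.

\begin{proof}[Proof of Theorem \ref{thm:aleph}]
Let $\kappa$, $U$, and $K$ be as in Theorem \ref{thm:woodin}, and let $\Gamma\subseteq\PP(U,K)$ be generic. By Lemmas \ref{lem:cc} and \ref{lem:woodin_local}, in $V[\Gamma]$ the cardinals $\kappa^+$ and $\kappa^{++}$ are preserved and $2^\kappa=\kappa^{++}$. In view of \eqref{eq:bounds}, it suffices to derive a contradiction from the assumption that $c(\Sym{\kappa})=\kappa^+$ in $V[\Gamma]$.

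The cardinals $\nu_1<\nu_2<\cdots$ occurring in the stems of the conditions in $\Gamma$ are cofinal in $\kappa$. Every set in $U$ contains all but finitely many of them, since the domain of $H$ can always be intersected with that set. Hence Theorem \ref{thm:transfer} applies with $\UU=\{U\}$. Let $(Q_\alpha)_{\alpha<\kappa^+}$ be the resulting exhaustion of $\pow{\kappa}^V$.

In $M_U$ there is a bijection between $\pow{\kappa}^V$ and $(\kappa^{++})^{M_U}$. Since $2^\kappa=\kappa^{++}$ in $V$, it follows that $(\kappa^{++})^{M_U}=\kappa^{++}$. Using this bijection, we regard $(Q_\alpha)_{\alpha<\kappa^+}$ as an exhaustion of $\kappa^{++}$ which is eventually preserved by every binary operation in $M_U$.

Working in $M_U$, choose bijections $e_\xi\colon|\xi|\to\xi$ for all $\xi<\kappa^{++}$, and define
\[
\Phi(\xi,\eta)=e_\xi(\eta)\ \text{ for }\eta<|\xi|,\qquad\Psi(\xi,\eta)=e_\xi^{-1}(\eta)\ \text{ for }\eta<\xi,
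\]
with value $0$ in all other cases. For all sufficiently large $\alpha$, the set $Q=Q_\alpha$ has cardinality $\kappa^{++}$, includes $\kappa$, and is closed under $\Phi$ and $\Psi$.

Choose $\xi\in Q$ with $|Q\cap\xi|=\kappa^+$. Then $\eta\mapsto\Psi(\xi,\eta)$ maps $Q\cap\xi$ injectively into $Q\cap\kappa^+$, so $Q\cap\kappa^+$ is unbounded in $\kappa^+$. If $\zeta\in Q\cap\kappa^+$, then $\dom{e_\zeta}\subseteq\kappa\subseteq Q$, and closure under $\Phi$ gives $\zeta\subseteq Q$. Hence $\kappa^+\subseteq Q$. It follows in the same way that $\zeta\subseteq Q$ for every $\zeta\in Q$. As $Q$ is unbounded in $\kappa^{++}$, we conclude that $Q=\kappa^{++}$. This contradicts the definition of an exhaustion.
\end{proof}

\section{Singular cardinals of arbitrary cofinality}

In this section we show that the upper bound in \eqref{eq:bounds} can be attained at a singular cardinal of any cofinality, and that it can be arbitrarily large.

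\begin{theorem}\label{thm:general}
Let $\kappa$ be supercompact, let $\lambda=2^\kappa$, and suppose that $\lambda^{<\cf(\lambda)}=\lambda$. Let $\delta<\kappa$ be an infinite regular cardinal. Then there is a cardinal-preserving forcing extension in which $\kappa$ is a strong limit cardinal of cofinality $\delta$, $2^\kappa=\lambda$, and
\[
c(\Sym{\kappa})=\cf(\lambda).
\]
\end{theorem}

We need measures whose ultrapowers contain many small sets. Measures of this kind are studied in \cite{Cummings93, HH}. The following result is enough for our purposes.

\begin{theorem}[Solovay; see \cite{SRK}]\label{thm:solovay}
If $\kappa$ is $2^\kappa$-supercompact and $Z\subseteq\pow{\kappa}$, then $Z\in M_U$ for some normal measure $U$ on $\kappa$.
\end{theorem}

\begin{lemma}\label{lem:measures}
Under the hypotheses of Theorem \ref{thm:general}, there are normal measures $U_i$ on $\kappa$, for $i<\delta$, such that
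\begin{enumerate}[~\normalfont(i)]
\item $U_k\in M_{U_i}$ whenever $k<i<\delta$;
\item every subset of $\pow{\kappa}^2$ of cardinality less than $\cf(\lambda)$ belongs to every $M_{U_i}$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are $\lambda^{<\cf(\lambda)}=\lambda$ sets $z\subseteq\pow{\kappa}^2$ with $|z|<\cf(\lambda)$. Assign distinct labels $C_z\subseteq\kappa$ to them, and let
\[
W=\set{(C_z,A,B)}{z\subseteq\pow{\kappa}^2,\ |z|<\cf(\lambda),\ (A,B)\in z}.
\]
If $W\in M_U$, then every such $z$ lies in $M_U$, being a section of $W$. Now choose the $U_i$ recursively. By means of the G\"odel pairing function, $W$ and $(U_k)_{k<i}$ can be coded together by a single subset of $\pow{\kappa}$, and the decoding can be performed in any $M_U$. Apply Theorem \ref{thm:solovay} to this subset to obtain $U_i$.
\end{proof}

If $\delta=\omega$, we use Prikry forcing with respect to $U_0$. If $\delta>\omega$, we use the forcing which Magidor \cite{Magidor} associates with a sequence of measures satisfying Lemma \ref{lem:measures}(i). Its conditions are pairs $(g,A)$, where $g$ is a finite increasing partial function from $\delta$ to $\kappa$, and $A$ assigns a set $A(i)$ of possible values to each $i\in\delta\setminus\dom{g}$. If $i$ lies above $\dom{g}$, then $A(i)\in U_i$. Otherwise, let $i^+$ be the least element of $\dom{g}$ above $i$; then $A(i)$ belongs to a measure on $g(i^+)$ which is determined by $i$, $i^+$, and $g(i^+)$. In both cases $A(i)$ lies above the values taken by $g$ before $i$. A condition $(g',A')$ extends $(g,A)$ if $g'\supseteq g$, every new value $g'(i)$ lies in $A(i)$, and $A'(i)\subseteq A(i)$ for all $i\notin\dom{g'}$.

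Both forcings preserve all cardinals, add an increasing sequence $(\kappa_i)_{i<\delta}$ cofinal in $\kappa$, and make $\kappa$ a strong limit cardinal of cofinality $\delta$; see \cite{Magidor, Gitik10}.

\begin{lemma}\label{lem:magidor_local}
Magidor forcing is $\kappa$-local.
\end{lemma}

\begin{proof}
There are at most $2^\kappa$ conditions. If $\nu$ is greater than all values of $g$, let $r_\nu(g,A)$ consist of $g$ and the function $i\mapsto A(i)\cap\nu$. Then $r_\nu(g,A)\in V_\kappa$ and (L1) holds.

For (L2), let $(g,A)$, $(g,A')$, and $(h,B)$ lie in $\dom{r_\nu}$, with $r_\nu(g,A)=r_\nu(g,A')$. Suppose that $(f,C)$ extends $(g,A)$ and $(h,B)$. If $g$ and $h$ are both empty, then $(g,A')$ and $(h,B)$ are clearly compatible. Otherwise, let $i_*$ be the largest element of $\dom{g}\cup\dom{h}$, so that $f(i_*)<\nu$. Form the condition which agrees with $(f,C)$ at all coordinates $i\leq i_*$, and which assigns the set $A'(i)\cap B(i)\in U_i$ to every $i>i_*$. It extends $(h,B)$. Its coordinates $i\leq i_*$ involve only ordinals below $\nu$, where $A$ and $A'$ agree, so it also extends $(g,A')$.
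\end{proof}

The diagonal argument which ends the next proof follows the way uniformisation is used in \cite{ST94, ST95}.

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $(U_i)_{i<\delta}$ be given by Lemma \ref{lem:measures}, and let $\UU=\set{U_i}{i<\delta}$. Let $\PP$ be Prikry forcing or Magidor forcing as above, and let $\Gamma\subseteq\PP$ be generic. By Lemmas \ref{lem:woodin_local} and \ref{lem:magidor_local}, $\PP$ is $\kappa$-local. Every set in $\bigcap\UU$ contains a final segment of the generic sequence, since the measure one subsets of $\kappa$ in a condition can be intersected with it. So the hypotheses of Theorem \ref{thm:transfer} hold.

By Lemma \ref{lem:cc}, $2^\kappa=\lambda$ in $V[\Gamma]$ and the cofinality of $\lambda$ is unchanged. Let $\theta$ be the value of $c(\Sym{\kappa})$ in $V[\Gamma]$. Then $\kappa<\theta\leq\cf(\lambda)$ by \eqref{eq:bounds}. Suppose that $\theta<\cf(\lambda)$, and let $(Q_\alpha)_{\alpha<\theta}$ be the exhaustion of $\pow{\kappa}^V$ given by Theorem \ref{thm:transfer}.

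In $V$, fix pairwise distinct sets $A_{\alpha,\eta}\subseteq\kappa$ for $\alpha<\theta$ and $\eta<\kappa$. In $V[\Gamma]$, choose for each $\alpha<\theta$ an ordinal $\beta(\alpha)$, with $\alpha\leq\beta(\alpha)<\theta$, and a set $B_\alpha\in\pow{\kappa}^V$ such that
\begin{equation}\label{eq:diagonal}
\set{A_{\alpha,\eta}}{\eta<\kappa}\subseteq Q_{\beta(\alpha)}\quad\text{and}\quad B_\alpha\notin Q_{\beta(\alpha)}.
\end{equation}
By the $\kappa^+$-chain condition, there is a family $(B_{\alpha,\eta})_{\alpha<\theta,\,\eta<\kappa}$ of subsets of $\kappa$ in $V$ such that $B_\alpha\in\set{B_{\alpha,\eta}}{\eta<\kappa}$ for every $\alpha$.

The set $\set{(A_{\alpha,\eta},B_{\alpha,\eta})}{\alpha<\theta,\ \eta<\kappa}$ lies in $V$ and has cardinality $\theta$. By Lemma \ref{lem:measures}(ii), it belongs to every $M_{U_i}$. Hence so does the binary operation $\Phi$ on $\pow{\kappa}^V$ defined by
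\[
\Phi(A,A')=\begin{cases}B_{\alpha,\eta}&\text{if }A=A_{\alpha,\eta},\\ \emptyset&\text{if $A$ is none of the sets }A_{\alpha,\eta}.\end{cases}
\]
Therefore $Q_{\beta(\alpha)}$ is closed under $\Phi$ when $\alpha$ is sufficiently large. For such $\alpha$ it contains every $B_{\alpha,\eta}$, and in particular $B_\alpha$. This contradicts \eqref{eq:diagonal}, and so $\theta=\cf(\lambda)$.
\end{proof}

We close with two consequences. The first shows that the value of $c(\Sym{\kappa})$ can be prescribed.

\begin{corollary}\label{cor:values}
Assume GCH. Let $\kappa$ be supercompact, and let $\delta$ and $\theta$ be infinite regular cardinals with $\delta<\kappa<\theta$. Then there is a forcing extension, preserving all cardinals greater than or equal to $\kappa$, in which $\kappa$ is a strong limit cardinal of cofinality $\delta$ and $c(\Sym{\kappa})=2^\kappa=\theta$.
\end{corollary}

\begin{proof}
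By Laver's theorem \cite{Laver}, there is a forcing of cardinality $\kappa$ after which $\kappa$ is supercompact and remains so under every $\kappa$-directed closed forcing. By starting the iteration above $\delta$, we keep $\delta$ regular. Now add $\theta$ Cohen subsets of $\kappa$. The combined forcing has cardinality $\theta$ and satisfies the $\kappa^+$-chain condition, and $\theta^{<\theta}=\theta$ in the ground model. Counting names shows that $2^\kappa=\theta^{<\theta}=\theta$ in the extension. Apply Theorem \ref{thm:general} there with $\lambda=\theta$.
\end{proof}

The second carries the results over to the symmetric inverse monoid $I_X$ and the full transformation semigroup $X^X$.

\begin{corollary}\label{cor:semigroups}
Let $|X|=\kappa$ be the singular cardinal in the model of Theorem \ref{thm:aleph}, Theorem \ref{thm:general}, or Corollary \ref{cor:values}. Then the semigroups $I_X$ and $X^X$ both have cofinality $\cf(2^\kappa)$.
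\end{corollary}

\begin{proof}
Let $S$ be $I_X$ or $X^X$. Since $|S|=2^\kappa$, we have $c(S)\leq\cf(2^\kappa)$. Let $(S_\alpha)_{\alpha<\theta}$ be an exhaustion of $S$ by subsemigroups, each of which may be assumed to contain the identity. The sets $\set{g\in\Sym{X}}{g,g^{-1}\in S_\alpha}$ form a chain of subgroups with union $\Sym{X}$. They are proper subgroups, because $\Sym{X}$ has finite relative rank in $S$; see the proof of \cite[Theorem 2.7]{HP} for $I_X$ and \cite[Theorem 3.3]{HRH} for $X^X$. Hence $\theta\geq c(\Sym{X})=\cf(2^\kappa)$.
\end{proof}

\end{document}
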